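\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\dom}[1]{\mathrm{Dom}(#1)}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Closed Range without Sobolev Estimates]{Closed Range for $\dbar$ on Weak $Z(q)$ Domains without Sobolev Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

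\begin{abstract}
We give a short proof of a theorem of Harrington and Raich: on a bounded weak $Z(q)$ domain with $C^3$ boundary in a Stein manifold, $\dbar$ has closed range in degrees $q$ and $q+1$, and every harmonic $(0,q)$-form vanishes. The boundary may be disconnected. The proof consists of one weighted $L^2$ estimate, applied on three open sets. It uses no Sobolev estimates, elliptic regularization, or compactness arguments.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to simplify the $L^2$ theory of $\dbar$ on the weak $Z(q)$ domains introduced by Harrington and Raich in \cite{HaRa15}. When the boundary is disconnected, their main $L^2$ theorem is deduced from Sobolev estimates for a weighted $\dbar$-Neumann operator. We show that the whole theorem, with the same hypotheses, follows from a single $L^2$ inequality and a cutoff function.

On a bounded pseudoconvex domain in $\mathbb{C}^n$, H\"ormander \cite{Hor65} solved $\dbar u=f$ in $L^2$ in every positive degree. In a fixed degree $q$, closed range also follows from the condition $Z(q)$, which asks for $n-q$ positive or $q+1$ negative Levi eigenvalues at each boundary point \cite{Hor65,FoKo72}. Degenerate Levi forms are permitted in Shaw's work on the annulus between two pseudoconvex domains \cite{Shaw85,Shaw10} and in the theory of $q$-pseudoconvexity \cite{Zam08}. Weak $Z(q)$, recalled in Definition \ref{defn:weak_Zq}, is a common framework for these degenerate cases. We prove the following, which is Theorem 1.1 in \cite{HaRa15}.

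\begin{thm}\label{thm:main}
Suppose that $M$ is a Stein manifold of dimension $n$, that $1\leq q\leq n-1$, and that $\Omega\subset M$ is a bounded open set whose boundary is $C^3$ and satisfies weak $Z(q)$. Then the following hold on $\Omega$.
\begin{enumerate}
\item There are no nonzero harmonic $(0,q)$-forms: $\mathcal{H}^q(\Omega)=\set{0}$.
\item The range of $\Box^q=\dbar\dbar^*+\dbar^*\dbar$ is closed in $L^2_{(0,q)}(\Omega)$.
\item $\Box^q$ has a bounded inverse $N^q$ on $L^2_{(0,q)}(\Omega)$.
\item The ranges of $\dbar$ in $L^2_{(0,q)}(\Omega)$ and $L^2_{(0,q+1)}(\Omega)$ are closed.
\item The ranges of $\dbar^*$ in $L^2_{(0,q)}(\Omega)$ and $L^2_{(0,q-1)}(\Omega)$ are closed.
\end{enumerate}
\end{thm}

The difficulty is that some boundary components require a plurisubharmonic weight, while the others require a plurisuperharmonic one. In \cite{HaRa15} the two weights are patched together, and the resulting error is handled by compactness. This shows only that the harmonic space is finite dimensional. To show that it vanishes, Harrington and Raich prove $W^1$ estimates by elliptic regularization, interpolate and dualize them, solve $\dbar$ with prescribed support in negative Sobolev spaces, and then adapt \cite{Shaw10}.

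The closest later work is that of Chakrabarti and Harrington \cite{ChHa21a}, on annuli in $\mathbb{C}^n$ with weakly $q$-convex envelope and weakly $(n-q-1)$-convex hole. For this special class they need only a $C^{1,1}$ hole. They prove an estimate directly on the outside of the hole, with the mixed boundary conditions of \cite{LiSh13}, convert it by duality into $W^1$ solvability on the hole, and then return to the annulus. The reduction to a Sobolev problem on the hole is developed further in \cite{CLS18,ChHa21b}.

We follow \cite{ChHa21a} in estimating on the outside of the holes, but we never solve an equation on a hole. We write $\Omega=G^+\cap G^-$ and $M=G^+\cup G^-$, where each of $G^+$ and $G^-$ has only one kind of boundary and so needs only one kind of weight. A form on $\Omega$ is split into a form on $G^+$ and a form on $G^-$ by solving a Cousin problem on $M$. The same estimate, Proposition \ref{prop:basic}, serves for $G^+$, $G^-$, and $M$, and it yields closed range and vanishing at once.

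The individual devices are not new. The splitting is a Mayer--Vietoris argument (compare \cite{AnHi72}), carried out with the cutoff method of Ehrenpreis \cite{Ehr61}, which is also used on annuli in \cite{CLS18}. Complete metrics and rapidly growing weights come from \cite{AnVe65,Hor65}. The inequality in Lemma \ref{lem:gradient} and the vector fields $E$ and $\Upsilon E$ in its proof are taken from \cite{HaRa15}, which builds on \cite{Shaw85}; we replace the successive integrations by parts used there with one application of the divergence theorem.

Apart from Hilbert space theory, we quote three classical results: the Morrey--Kohn--H\"ormander identity, H\"ormander's density lemma, and the vanishing of the de Rham cohomology of $M$ above degree $n$. No result of \cite{HaRa15} is used. That paper also contains separate theorems on Sobolev regularity and on $\dbar_b$, which we do not reprove.

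\section{Basic Properties and Notation}

As in \cite{HaRa15}, $M$ has dimension $n\geq2$ and carries the K\"ahler metric $\omega=i\ddbar\varphi$, where $\varphi$ is a smooth strictly plurisubharmonic exhaustion function. Bounded means relatively compact.

We may assume that there are $\eta_\nu\in C^\infty_0(M)$ with
\begin{equation}\label{eq:complete}
0\leq\eta_\nu\leq1,\qquad \eta_\nu\to1\text{ pointwise},\qquad \sup_M\abs{d\eta_\nu}\to0.
\end{equation}
Indeed, take a smooth convex function $\lambda$ with $\lambda(s)=s$ for $s\leq1+\max_{\overline\Omega}\varphi$ and $\lambda''(s)=1$ for large $s$. The metric
\[
i\ddbar(\lambda\circ\varphi)=\lambda'(\varphi)\,\omega+\lambda''(\varphi)\,i\p\varphi\wedge\dbar\varphi
\]
equals $\omega$ near $\overline\Omega$, and $d\varphi$ is bounded with respect to it. In this metric, $\eta_\nu=\eta(\varphi/\nu)$ satisfies \eqref{eq:complete} if $\eta\in C_0^\infty(\mathbb{R},[0,1])$ equals $1$ near $0$. From now on we rename $\lambda\circ\varphi$ as $\varphi$.

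Components of tensors refer to a unitary frame $L_1,\dots,L_n$ of $T^{1,0}(M)$. We identify a real $(1,1)$-vector $\Upsilon=i\sum b^{\bar kj}\bar L_k\wedge L_j$ with the hermitian matrix $(b^{\bar kj})$. Its trace is denoted $\omega(\Upsilon)$, and $0\leq\Upsilon\leq I$ means that its eigenvalues lie in $[0,1]$. For a real function $\psi$, let $\psi_j$ and $\psi_{j\bar k}$ be the components of $\p\psi$ and $\ddbar\psi$. The complex Hessian acts on $(1,1)$-vectors and on $(0,q)$-forms by
\begin{equation}\label{eq:hessian}
H_\psi(\Upsilon)=\sum_{j,k}b^{\bar kj}\psi_{j\bar k},\qquad
H_\psi(f,f)=\sum_{J}\Big(\sum_{j\in J}\psi_{j\bar j}\Big)\abs{f_J}^2.
\end{equation}
In the second formula the frame is chosen to diagonalize $(\psi_{j\bar k})$, and $J$ runs over increasing multi-indices of length $q$.

Throughout, $G\subset M$ is an open set, possibly unbounded, with compact and possibly empty $C^3$ boundary. Thus, near $\p G$, we have $G=\set{\rho<0}$ for a $C^3$ function $\rho$ with $d\rho\neq0$. The Levi form $\mathcal{L}$ is the restriction of $(\rho_{j\bar k})$ to $T^{1,0}(\p G)$, and $\mu_1\leq\dots\leq\mu_{n-1}$ are its eigenvalues. We call $\Upsilon$ \emph{tangential} if $\sum_jb^{\bar kj}\rho_j=0$ for every $k$, and we then write $\mathcal{L}(\Upsilon)=H_\rho(\Upsilon)$ on $\p G$.

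\begin{defn}[\cite{HaRa15}]\label{defn:weak_Zq}
Let $1\leq q\leq n-1$. The boundary $\p G$ satisfies \emph{weak $Z(q)$} if it carries a real tangential $(1,1)$-vector field $\Upsilon$ of class $C^2$ such that, at every point,
\[
0\leq\Upsilon\leq I,\qquad \mu_1+\dots+\mu_q\geq\mathcal{L}(\Upsilon),\qquad \omega(\Upsilon)\neq q.
\]
\end{defn}

The class $C^2$ is the one specified in \cite{HaRa15} for $C^3$ boundaries. We will say that weak $Z(q)$ holds \emph{with sign} $\sigma\in\set{+1,-1}$ if $\sigma(q-\omega(\Upsilon))>0$ on all of $\p G$. Note that $G=M$ satisfies weak $Z(q)$ with either sign, for every $1\leq q\leq n-1$.

In general, the boundary of the set $\Omega$ in Theorem \ref{thm:main} is the union of the disjoint compact sets
\[
\Sigma^\pm=\set{z\in\p\Omega:\pm(q-\omega(\Upsilon))>0}.
\]
Fix $\chi\in C^\infty(M,[0,1])$ with $\chi=1$ near $\Sigma^+$ and $\chi=0$ near $\Sigma^-$.

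\begin{lem}\label{lem:cover}
If $\Omega$ is connected, there are open sets $G^\pm$ such that $G^+\cap G^-=\Omega$, $G^+\cup G^-=M$, and $\p G^\pm=\Sigma^\pm$. Moreover, $\p G^\pm$ satisfies weak $Z(q)$ with sign $\pm1$.
\end{lem}
\begin{proof}
Since $M$ is Stein, $H^r(M,\mathbb{R})=0$ for $r>n$ (Serre; see Theorem 5.2.7 in \cite{Hor90}). Taking $r=2n-1$, Poincar\'e duality gives $H^1_c(M,\mathbb{R})=0$. The form $d\chi|_\Omega$ has compact support in $\Omega$, so its extension by zero equals $dh$ for some $h\in C^\infty(M)$. As $\Omega$ is connected, we may arrange that $h=\chi$ on $\overline\Omega$.

Now $h$ is locally constant on the closed set $M\setminus\Omega$. Hence
\[
K^+=\set{h=1}\setminus\Omega\quad\text{and}\quad K^-=\set{h\neq1}\setminus\Omega
\]
are disjoint closed sets with union $M\setminus\Omega$, and $K^\pm\cap\p\Omega=\Sigma^\pm$. Put $G^\pm=M\setminus K^\pm$. The set $G^\pm$ coincides with $\Omega$ in the neighborhood $G^\mp$ of $K^\pm$, and the assertions follow.
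\end{proof}

Next we extend $\Upsilon$ off the boundary.

\begin{lem}\label{lem:extension}
Suppose that $\p G$ satisfies weak $Z(q)$ with sign $\sigma$. Then $\Upsilon$ has a $C^2$ extension to $M$ such that
\begin{enumerate}
\item $0\leq\Upsilon\leq I$ and $\sigma(q-\omega(\Upsilon))\geq\eps$ on $M$, for some $0<\eps\leq1$;
\item $\Upsilon$ is tangential in a neighborhood of $\p G$;
\item outside a compact set, $\Upsilon=0$ if $\sigma=1$, and $\Upsilon=I$ if $\sigma=-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $0<\eps\leq1$ with $\abs{q-\omega(\Upsilon)}\geq\eps$ on $\p G$. In a small bounded neighborhood of a boundary point, take a $C^2$ unitary frame with $L_j\rho=0$ for $j<n$. Extend $\Upsilon$ there by composing its matrix in this frame with a $C^2$ retraction onto $\p G$. The extension is tangential and satisfies (1). On $M\setminus\p G$ use $0$ if $\sigma=1$ and $I$ if $\sigma=-1$; this satisfies (1) because $1\leq q\leq n-1$. Condition (1) and tangentiality are convex, so a finite partition of unity completes the proof.
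\end{proof}

For a real $\psi\in C^\infty(M)$, we write $\ip{f,h}_\psi=e^{-\psi}\ip{f,h}$ and $\abs{f}_\psi^2=\ip{f,f}_\psi$ pointwise. Their integrals over $G$ are $(f,h)_\psi$ and $\norm{f}_\psi^2$. On $L^2_{(0,q)}(G,e^{-\psi})$ we take the maximal realization of $\dbar$, with adjoint $\dbar^*_\psi$. The subscript is dropped when $\psi=0$. We will use H\"ormander's duality argument \cite{Hor65} in the following form.

\begin{lem}\label{lem:hilbert}
Suppose that every $(0,q)$-form $v\in\dom{\dbar}\cap\dom{\dbar^*_\psi}$ on $G$ satisfies
\begin{equation}\label{eq:basic}
\norm{v}_\psi^2\leq\norm{\dbar v}_\psi^2+\norm{\dbar^*_\psi v}_\psi^2.
\end{equation}
Then every $f\in L^2_{(0,q)}(G,e^{-\psi})\cap\dom{\dbar}$ can be written as
\begin{equation}\label{eq:decomposition}
f=\dbar u+r,\qquad\norm{u}_\psi\leq\norm{f}_\psi,\qquad\norm{r}_\psi\leq\norm{\dbar f}_\psi.
\end{equation}
\end{lem}
\begin{proof}
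Let $P$ be the orthogonal projection onto $\ker\dbar$, and note that $(\ker\dbar)^\perp\subset\ker\dbar^*_\psi$. The form $r=f-Pf$ satisfies $\dbar r=\dbar f$ and $\dbar^*_\psi r=0$, so \eqref{eq:basic} gives $\norm{r}_\psi\leq\norm{\dbar f}_\psi$. If $v\in\dom{\dbar^*_\psi}$, then $\dbar^*_\psi Pv=\dbar^*_\psi v$, and \eqref{eq:basic} applied to $Pv$ gives
\[
\abs{(Pf,v)_\psi}=\abs{(f,Pv)_\psi}\leq\norm{f}_\psi\norm{\dbar^*_\psi v}_\psi.
\]
By the Riesz representation theorem, there is a form $u$ with $\norm{u}_\psi\leq\norm{f}_\psi$ and $(u,\dbar^*_\psi v)_\psi=(Pf,v)_\psi$ for all such $v$. Since $\dbar$ is closed, $\dbar u=Pf$.
\end{proof}

\section{The Basic Estimate}

Let $\mathcal{D}$ be the space of forms in $C^2_{(0,q)}(\overline G)\cap\dom{\dbar^*_\psi}$ with bounded support. H\"ormander's density lemma states that, for a $C^3$ boundary, every form of bounded support in $\dom{\dbar}\cap\dom{\dbar^*_\psi}$ is a limit of elements of $\mathcal{D}$ in the graph norm of $\dbar\oplus\dbar^*_\psi$. Its proof is local; see \cite[Proposition 1.2.4 and p.~121]{Hor65} or \cite[Lemma 4.3.2]{ChSh01}. By \eqref{eq:complete}, $\eta_\nu f\to f$ in this norm for any $f\in\dom{\dbar}\cap\dom{\dbar^*_\psi}$. Hence it suffices to prove \eqref{eq:basic} on $\mathcal{D}$.

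Let $\nabla$ be the Levi-Civita connection, $\abs{\overline\nabla f}^2=\sum_j\abs{\nabla_{\bar j}f}^2$, and let $dS$ be surface measure on $\p G$ divided by $\abs{d\rho}$. For $f\in\mathcal{D}$, the Morrey--Kohn--H\"ormander identity on a K\"ahler manifold (see \cite{Siu82}, and \cite{Hor65,ChSh01} for $\mathbb{C}^n$) reads
\begin{multline}\label{eq:MKH}
\norm{\dbar f}_\psi^2+\norm{\dbar^*_\psi f}_\psi^2=\norm{\overline\nabla f}_\psi^2+\int_G\big(H_\psi(f,f)+\ip{\mathcal{R}f,f}\big)e^{-\psi}dV\\
+\int_{\p G}H_\rho(f,f)e^{-\psi}dS,
\end{multline}
where $\mathcal{R}$ is a curvature endomorphism depending only on the metric. On $\p G$, take a frame in which $L_1,\dots,L_{n-1}$ are tangential and diagonalize $\mathcal{L}$. The boundary condition says that $f_J=0$ when $n\in J$, so
\begin{equation}\label{eq:levi}
H_\rho(f,f)=\sum_{J\not\ni n}\Big(\sum_{j\in J}\mu_j\Big)\abs{f_J}^2\geq(\mu_1+\dots+\mu_q)\abs{f}^2\geq\mathcal{L}(\Upsilon)\abs{f}^2
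\end{equation}
under weak $Z(q)$. The right-hand side may be negative, and the next lemma shows that the gradient term makes up for this.

\begin{lem}\label{lem:gradient}
Let $\Upsilon$ be a real $(1,1)$-vector field of class $C^2$ on $M$ that is tangential near $\p G$ and satisfies $0\leq\Upsilon\leq I$. There is a continuous function $A$ on $M$, independent of $\psi$, such that for all $f\in\mathcal{D}$,
\begin{equation}\label{eq:gradient}
\norm{\overline\nabla f}_\psi^2+\int_{\p G}\mathcal{L}(\Upsilon)\abs{f}_\psi^2\,dS\geq-\int_G\big(H_\psi(\Upsilon)+A\big)\abs{f}_\psi^2\,dV.
\end{equation}
\end{lem}
\begin{proof}
Set $D_j=\nabla_j-\psi_j$, so that
\begin{equation}\label{eq:leibniz}
L_j\ip{f,h}_\psi=\ip{D_jf,h}_\psi+\ip{f,\nabla_{\bar j}h}_\psi.
\end{equation}
Define $(1,0)$-forms $\alpha,\beta$ and $(1,0)$-vector fields $E,\Upsilon E$ by
\[
\alpha_j=\ip{f,\nabla_{\bar j}f}_\psi,\quad\beta_j=\ip{D_jf,f}_\psi,\quad
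E^j=\sum_k\nabla_{\bar k}b^{\bar kj},\quad(\Upsilon E)^j=\sum_kb^{\bar kj}E^k.
\]
Then $\p\abs{f}_\psi^2=\alpha+\beta$. We apply the divergence theorem to the $C^1$ vector field
\[
X=\sum_{j,k}b^{\bar kj}(\alpha_j-\beta_j)\bar L_k+\abs{f}_\psi^2\,(E-2\Upsilon E).
\]
Since $\sum_jb^{\bar kj}\rho_j$ vanishes near $\p G$, we have $(\Upsilon E)\rho=0$ there, and the first term of $X$ also annihilates $\rho$. Applying $\nabla_{\bar k}$ to $\sum_jb^{\bar kj}\rho_j=0$ and summing over $k$ gives $E\rho=-H_\rho(\Upsilon)$. Therefore
\begin{equation}\label{eq:flux}
X\rho=-\mathcal{L}(\Upsilon)\abs{f}_\psi^2\quad\text{on }\p G.
\end{equation}

We compute $\Div X$ at a point, using holomorphic normal coordinates in which $\Upsilon$ is diagonal at that point, with eigenvalues $\lambda_j\in[0,1]$. Write $O(\abs{f}_\psi^2)$ for any term bounded by $\abs{f}_\psi^2$ times a continuous function on $M$ that depends only on $\Upsilon$ and the metric. The commutator $[D_j,\nabla_{\bar j}]$ equals $\psi_{j\bar j}$ plus a curvature term of the metric. Hence the conjugate of \eqref{eq:leibniz} gives
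\begin{align*}
\re\nabla_{\bar j}(\alpha_j-\beta_j)&=\abs{\nabla_{\bar j}f}_\psi^2-\abs{D_jf}_\psi^2+\re\ip{[D_j,\nabla_{\bar j}]f,f}_\psi\\
&=\abs{\nabla_{\bar j}f}_\psi^2-\abs{D_jf}_\psi^2+\psi_{j\bar j}\abs{f}_\psi^2+O(\abs{f}_\psi^2).
\end{align*}
The terms of $\Div X$ in which the derivative falls on $b^{\bar kj}$ in the first part of $X$, or on $\abs{f}_\psi^2$ in the second, add up to
\[
\sum_jE^j\big((\alpha_j-\beta_j)+(1-2\lambda_j)(\alpha_j+\beta_j)\big)=2\sum_jE^j\big((1-\lambda_j)\alpha_j-\lambda_j\beta_j\big).
\]
Finally, $\Div(E-2\Upsilon E)$ is continuous because $\Upsilon$ is $C^2$. Altogether,
\begin{multline*}
\re\Div X=\sum_j\Big(\lambda_j\abs{\nabla_{\bar j}f}_\psi^2+2(1-\lambda_j)\re(E^j\alpha_j)\Big)\\
-\sum_j\lambda_j\Big(\abs{D_jf}_\psi^2+2\re(E^j\beta_j)\Big)+H_\psi(\Upsilon)\abs{f}_\psi^2+O(\abs{f}_\psi^2).
\end{multline*}
Since $0\leq\lambda_j\leq1$ and
\[
2\abs{E^j\alpha_j}\leq\abs{\nabla_{\bar j}f}_\psi^2+\abs{E^j}^2\abs{f}_\psi^2,\qquad
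2\abs{E^j\beta_j}\leq\abs{D_jf}_\psi^2+\abs{E^j}^2\abs{f}_\psi^2,
\]
we obtain the pointwise bound
\[
\re\Div X\leq\abs{\overline\nabla f}_\psi^2+\big(H_\psi(\Upsilon)+A\big)\abs{f}_\psi^2.
\]
Integrating over $G$ and using \eqref{eq:flux} proves \eqref{eq:gradient}.
\end{proof}

It remains to choose the weight.

\begin{prop}\label{prop:basic}
Let $1\leq q\leq n-1$, and suppose that $\p G$ satisfies weak $Z(q)$ with sign $\sigma$. There is a smooth function $\phi\geq0$ on $M$ such that \eqref{eq:basic}, and hence \eqref{eq:decomposition}, holds for $(0,q)$-forms on $G$ with $\psi=\sigma\phi$. One function $\phi$ can be chosen for any finite collection of such triples $(G,q,\sigma)$.
\end{prop}
\begin{proof}
Extend $\Upsilon$ by Lemma \ref{lem:extension}, and choose $c$ so that the compact set in part (3) of that lemma lies in $\set{\varphi\leq c}$. Combine \eqref{eq:MKH}, \eqref{eq:levi}, and \eqref{eq:gradient}, and enlarge $A$ to absorb $\mathcal{R}$. For every $\psi$ and every $f\in\mathcal{D}$, this gives
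\begin{equation}\label{eq:combined}
\norm{\dbar f}_\psi^2+\norm{\dbar^*_\psi f}_\psi^2\geq\int_G\Big(H_\psi(f,f)-H_\psi(\Upsilon)\abs{f}^2-A\abs{f}^2\Big)e^{-\psi}dV.
\end{equation}
Because $\varphi$ is an exhaustion, there is a smooth increasing convex function $\kappa$, affine on $(-\infty,c]$, such that
\[
\eps\kappa'(\varphi)\geq1+A\quad\text{and}\quad\phi:=\kappa(\varphi)\geq0\quad\text{on }M.
\]
Given finitely many triples, we use the largest $c$, the smallest $\eps$, and the maximum of the functions $A$.

Let $\psi=\sigma\phi$. By \eqref{eq:combined}, it is enough to show that
\begin{equation}\label{eq:positivity}
H_\psi(f,f)-H_\psi(\Upsilon)\abs{f}^2\geq\eps\kappa'(\varphi)\abs{f}^2.
\end{equation}
Where $\varphi\leq c$, we have $i\ddbar\phi=\kappa'(\varphi)\omega$. The left-hand side then equals $\sigma(q-\omega(\Upsilon))\kappa'(\varphi)\abs{f}^2$, and \eqref{eq:positivity} follows from Lemma \ref{lem:extension}(1). Where $\varphi>c$, diagonalize the complex Hessian of $\phi$; by convexity, its eigenvalues $\gamma_j$ are at least $\kappa'(\varphi)$. By \eqref{eq:hessian} and Lemma \ref{lem:extension}(3), the left-hand side of \eqref{eq:positivity} equals
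\[
\sum_J\Big(\sum_{j\in J}\gamma_j\Big)\abs{f_J}^2\quad\text{if }\sigma=1,\qquad
\sum_J\Big(\sum_{j\notin J}\gamma_j\Big)\abs{f_J}^2\quad\text{if }\sigma=-1.
\]
The inner sums are nonempty because $1\leq q\leq n-1$, so \eqref{eq:positivity} holds here as well.
\end{proof}

\section{Proof of the Main Theorem}

In this section, norms without a subscript are unweighted norms on $\Omega$, and $C$ denotes constants independent of $f$.

\begin{prop}\label{prop:glue}
Under the hypotheses of Theorem \ref{thm:main}, every $f\in L^2_{(0,q)}(\Omega)\cap\dom{\dbar}$ can be written as
\begin{equation}\label{eq:final}
f=\dbar u+r,\qquad\norm{u}\leq C\norm{f},\qquad\norm{r}\leq C\norm{\dbar f}.
\end{equation}
\end{prop}
\begin{proof}
Since $\Omega$ has finitely many components, we may assume that it is connected. If $\Sigma^-$ is empty, apply Proposition \ref{prop:basic} to $(\Omega,q,+1)$; the weight is bounded on $\Omega$, so \eqref{eq:final} follows.

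Suppose that $\Sigma^-$ is not empty. On $\Sigma^-$ we have $q<\omega(\Upsilon)\leq n-1$, because $\Upsilon$ is tangential and $\Upsilon\leq I$. Thus $q+1\leq n-1$. With $G^\pm$ as in Lemma \ref{lem:cover}, we may therefore take $\phi$ from Proposition \ref{prop:basic} for the three triples
\[
(M,q+1,-1),\qquad(G^+,q,+1),\qquad(G^-,q,-1).
\]
The norms $\norm{\cdot}_{\pm\phi}$ are equivalent to $\norm{\cdot}$ on $\Omega$, and $\norm{\cdot}_\phi\leq\norm{\cdot}_{-\phi}$ on every open set.

The $(0,q+1)$-form $g=\dbar\chi\wedge f$ has compact support in $\Omega$. Extended by zero, it satisfies $\dbar g=-\dbar\chi\wedge\dbar f$ on $M$. The first triple gives forms $w$ and $s$ on $M$ with
\[
g=\dbar w+s,\qquad\norm{w}_{-\phi}\leq C\norm{f},\qquad\norm{s}_{-\phi}\leq C\norm{\dbar f}.
\]
Since $\chi f$ vanishes near $\Sigma^-$, it extends by zero to a form in $\dom{\dbar}$ on $G^+$. Likewise, $(1-\chi)f$ extends by zero to $G^-$. Define
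\[
f^+=\chi f-w\quad\text{on }G^+,\qquad f^-=(1-\chi)f+w\quad\text{on }G^-.
\]
Then $f=f^++f^-$ on $\Omega$, and
\[
\dbar f^+=\chi\dbar f+s,\qquad\dbar f^-=(1-\chi)\dbar f-s.
\]
Consequently $\norm{f^\pm}_{\pm\phi}\leq C\norm{f}$ and $\norm{\dbar f^\pm}_{\pm\phi}\leq C\norm{\dbar f}$, with the weighted norms taken over $G^\pm$. The other two triples now give
\[
f^\pm=\dbar u^\pm+r^\pm,\qquad\norm{u^\pm}_{\pm\phi}\leq C\norm{f},\qquad\norm{r^\pm}_{\pm\phi}\leq C\norm{\dbar f}.
\]
Restrict to $\Omega$, and set $u=u^++u^-$ and $r=r^++r^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f\in\dom{\dbar}\cap\dom{\dbar^*}$ is a $(0,q)$-form, then \eqref{eq:final} gives
\[
\norm{f}^2=(u,\dbar^*f)+(r,f)\leq C\norm{f}\big(\norm{\dbar^*f}+\norm{\dbar f}\big).
\]
Hence $\norm{f}^2\leq C\big(\norm{\dbar f}^2+\norm{\dbar^*f}^2\big)$, which proves (1). It also shows that the self-adjoint operator $\Box^q$ is bounded below by a positive constant. So $\Box^q$ is surjective and has a bounded inverse, which proves (2) and (3).

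If $\dbar f=0$, then $r=0$ in \eqref{eq:final}. The range of $\dbar$ in $L^2_{(0,q)}(\Omega)$ is therefore the closed subspace $\ker\dbar$. For general $f\in\dom{\dbar}$ we have $\dbar f=\dbar r$ with $\norm{r}\leq C\norm{\dbar f}$, so the range of $\dbar$ in $L^2_{(0,q+1)}(\Omega)$ is closed too. This proves (4). A closed, densely defined operator has closed range if and only if its adjoint does, so (5) follows from (4).
\end{proof}

\begin{rem}
The last proof uses only \eqref{eq:final}, which does not involve an adjoint and is unaffected by passing to equivalent norms. The conclusions of Theorem \ref{thm:main} therefore hold for any hermitian metric on $M$ and any weight that is continuous on $\overline\Omega$.
\end{rem}

\end{document}
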